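# A short proof of the weak factorization theorem for the Bessel Hardy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Li, Wick and Yang proved that $H^1(\mathbb R_+,x^{2\lambda}dx)$ has a weak factorization through the Bessel Riesz transform, and that commutators of this transform characterize BMO. We give a short direct proof of both theorems for all $\lambda>0$ and $1<p<\infty$. A conservation law decomposes each bilinear term into atoms. Conversely, each atom is exactly a sum of two bilinear terms, found by inverting a graph Laplacian. The proof uses no Calderón–Zygmund kernel estimates, no commutator theorem, no $H^1$–BMO duality theorem and no iteration.

## 1. Results and previous work

Fix $\lambda>0$ and put $dm=x^{2\lambda}dx$ on $\mathbb R_+=(0,\infty)$. Norms, adjoints and averages $f_I$ refer to $m$. Let
$$\Delta_\lambda=-\partial_x^2-\frac{2\lambda}{x}\partial_x,\qquad R=\partial_x\Delta_\lambda^{-1/2},\qquad \Pi(g,h)=g\,Rh-h\,R^*g .$$
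All functions are real-valued. Since $R$ is real, the complex case follows by taking real and imaginary parts. Implicit constants depend only on $\lambda$ and $p$.

An *interval* is a bounded open subinterval of $\mathbb R_+$, possibly with endpoint $0$. An *atom* is a function $a$ that vanishes outside an interval $I$ and satisfies $\|a\|_\infty\le 1/m(I)$ and $\int a\,dm=0$. The Banach space $H^1\subset L^1$ consists of the sums $\sum\alpha_ja_j$ of atoms with $\sum|\alpha_j|<\infty$, normed by the infimum of $\sum|\alpha_j|$. We put $\|b\|_{\rm BMO}=\sup_I m(I)^{-1}\int_I|b-b_I|\,dm$.

By [BDT], $H^1=\{f\in L^1:Rf\in L^1\}$, with equivalent norm $\|f\|_1+\|Rf\|_1$. The paper [DLWY] uses the two descriptions interchangeably. Our proofs use only the atomic one.

**Theorem 1** ([DLWY, Theorem 1.1]). *Let $1<p<\infty$. Every $f\in H^1$ can be written as a series $f=\sum_{k,j}\alpha_j^k\,\Pi(g_j^k,h_j^k)$ converging in $H^1$, with $g_j^k\in L^p$ and $h_j^k\in L^{p'}$. Moreover,*
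$$\|f\|_{H^1}\approx\inf\sum_{k,j}|\alpha_j^k|\,\|g_j^k\|_p\|h_j^k\|_{p'},$$
*where the infimum runs over all such representations.*

**Theorem 2** ([DLWY, Theorem 1.3]). *Let $1<p<\infty$, and let $b\in L^q_{\rm loc}$ for some $q>1$. Then $[b,R]$ is bounded on $L^p$ if and only if $b\in{\rm BMO}$, and $\|[b,R]\|_{L^p\to L^p}\approx\|b\|_{\rm BMO}$.*

### Previous proofs

The Euclidean theorems are due to Coifman, Rochberg and Weiss [CRW]. The proof in [DLWY] verifies the Calderón–Zygmund estimates for $R$ and applies the commutator theorem of [BC]. It then combines kernel asymptotics, a two-bump lemma and the iteration of Uchiyama [U].

The simplest later route known to us replaces the second part by the median method of Lerner, Ombrosi and Rivera-Ríos [LOR], or by Hytönen's approximate weak factorization [H]. Theorem 1 then follows from Theorem 2 by duality. See [DGKLWY], which treats $R$ explicitly, and [GLS]. This route still needs the Calderón–Zygmund estimates, a general commutator upper bound (through the sharp maximal function or sparse domination), and $H^1$–BMO duality. The recent weighted commutator theorem [LLWW] also rests on kernel estimates and sparse domination.

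### What is new

We derive both theorems from the following propositions. Their direct proofs are the contribution of this paper.

**Proposition A.** *For $1<p<\infty$, $g\in L^p$ and $h\in L^{p'}$, we have $\|\Pi(g,h)\|_{H^1}\lesssim\|g\|_p\|h\|_{p'}$.*

**Proposition B.** *Let $a$ be an atom on an interval $I$ of length $\ell$, and let $J=I+2\ell$. There is a function $w$ on $I\cup J$ such that*
$$a=\Pi(1_J,w1_I)-\Pi(w1_J,1_I),\qquad \|w\|_\infty\le C_\lambda/m(J).$$

Proposition A rests on one observation. A product of two solutions of the Bessel Cauchy–Riemann system need not solve the system, but it still satisfies *one* of the two equations. That equation suffices to write down an atomic decomposition. This replaces the kernel estimates, the commutator theorem and duality.

Proposition B is an exact form of the approximate factorization in [DLWY]. It needs only that the kernel is bounded and has a one-sided lower bound on $J\times I$. This replaces the asymptotics, the two-bump lemma and the iteration.

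**Borrowed ideas.** The passage from tents to atoms in Lemma 3 adapts the classical constructions of Coifman [C] and Wilson [Wi]. The conservation law is an identity of Rellich type. Harmonic extension is an established tool for Euclidean commutators [LS]. The two-term shape in Proposition B, with indicators as fixed factors, comes from [H], where kernel continuity and a large separation make an error term small. We need neither.

## 2. The classical facts used

We quote three facts about $R$ and the Poisson semigroup. They belong to the theory of Muckenhoupt and Stein [MS]; see also [BHNV, §2]. None concerns Hardy spaces, BMO or commutators.

Put
$$\varphi_\lambda(s)=s^{1/2-\lambda}J_{\lambda-1/2}(s),\qquad \varphi=\varphi_\lambda,\qquad \sigma(s)=s\,\varphi_{\lambda+1}(s).$$
The functions $\varphi$ and $\sigma$ play the roles of cosine and sine. They are smooth and bounded on $[0,\infty)$, with bounded first derivatives. The Bessel recurrences read
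$$\varphi'=-\sigma,\qquad \sigma'+\frac{2\lambda}{s}\sigma=\varphi. \tag{1}$$
Throughout, $D=t^2+|x-ye^{i\theta}|^2=t^2+x^2+y^2-2xy\cos\theta$.

**(F1) Hankel transforms.** The operators
$$\mathcal Cf(\xi)=\int\varphi(x\xi)f(x)\,dm(x),\qquad \mathcal Sf(\xi)=\int\sigma(x\xi)f(x)\,dm(x)$$
extend to self-adjoint unitary operators on $L^2$, and $R=-\mathcal S\mathcal C$.

**(F2) Kernels.** The Poisson semigroup $P_t$ has kernel given by Weinstein's formula [We]:
$$P_t(x,y)=\int e^{-t\xi}\varphi(x\xi)\varphi(y\xi)\,dm(\xi)=\frac{2\lambda t}{\pi}\int_0^\pi\frac{\sin^{2\lambda-1}\theta}{D^{\lambda+1}}\,d\theta .$$
For $f\in L^2$ we have $Rf(x)=\lim_{t\to0}\int Q_t(x,y)f(y)\,dm(y)$ almost everywhere, where
$$Q_t(x,y)=-\frac{2\lambda}{\pi}\int_0^\pi\frac{(x-y\cos\theta)\sin^{2\lambda-1}\theta}{D^{\lambda+1}}\,d\theta .$$
In particular, $Q_0$ is the kernel of $R$ away from the diagonal.

**(F3) $L^p$ bounds.** The operators $R$ and $P_*f=\sup_{t>0}P_t|f|$ are bounded on $L^p$ for $1<p<\infty$ [BHNV, Theorems 2(a) and 3(a)]. Hence so is $R^*$.

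## 3. From bilinear terms to atoms

**Lemma 3.** *Let $U,V$ be bounded $C^1$ functions of $(t,x)\in[0,\infty)^2$ such that*
$$\partial_t(x^{2\lambda}U)=\partial_x(x^{2\lambda}V)\qquad(x>0). \tag{2}$$
*Suppose that*
$$N(x)=\sup\{|U(t,z)|+|V(t,z)|:\ z>0,\ |z-x|<t\}$$
*belongs to $L^1$. Then $f=U(0,\cdot)$ belongs to $H^1$, and $\|f\|_{H^1}\le6\|N\|_1$.*

*Proof.* By continuity, $N(x)$ also bounds $|U|+|V|$ on the closed cone $|z-x|\le t$. In particular, $|f|\le N$. For $n\in\mathbb Z$, the set $\Omega_n=\{x>0:N(x)>2^n\}$ is open and has finite measure, so its components are bounded intervals.

We claim that $|f_I|\le 2^n$ for every component $I=(\alpha,\beta)$ of $\Omega_n$. By (2), the function $\Phi(t,x)=\int_0^xU(t,y)\,dm(y)$ satisfies
$$\Phi_x=x^{2\lambda}U,\qquad \Phi_t=x^{2\lambda}V,\qquad \Phi(t,0)=0 .$$
Put $\tau(x)=\min(x-\alpha,\beta-x)$ if $\alpha>0$, and $\tau(x)=\beta-x$ if $\alpha=0$. In both cases,
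$$\int_If\,dm=\Phi(\tau(\beta),\beta)-\Phi(\tau(\alpha),\alpha)=\int_I\big[U(\tau(x),x)+\tau'(x)V(\tau(x),x)\big]\,dm(x).$$
Each point $(\tau(x),x)$ lies in the closed cone over a nonzero endpoint of $I$, and $N\le2^n$ at such an endpoint. Since $|\tau'|=1$, the integrand is at most $2^n$ in absolute value. This proves the claim.

Let $f_n$ equal $f$ outside $\Omega_n$ and equal $f_I$ on each component $I$ of $\Omega_n$. Then $|f_n|\le2^n$. Also $f_n=f$ for large $n$, because $N$ is bounded. Therefore
$$f=\sum_{n\in\mathbb Z}(f_{n+1}-f_n)\quad\text{pointwise}.$$
Since $\Omega_{n+1}\subset\Omega_n$, the difference $f_{n+1}-f_n$ vanishes outside $\Omega_n$ and has integral zero over each component $I$ of $\Omega_n$. Thus $(f_{n+1}-f_n)1_I$ is $3\cdot2^nm(I)$ times an atom. The coefficients sum to
$$3\sum_n2^nm(\Omega_n)\le6\|N\|_1 .$$
Hence the series also converges in $L^1$, and it is the required atomic decomposition. ∎

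### Proof of Proposition A

It suffices to treat $g,h\in C_c^\infty(\mathbb R_+)$. Indeed, $H^1$ is complete, and $\Pi:L^p\times L^{p'}\to L^1$ is continuous by (F3).

*Step 1: the conservation law.* Put $\psi_1=-\mathcal Sg$ and $\psi_2=\mathcal Ch$. These functions are bounded and rapidly decreasing, by repeated integration by parts using (1). For $j=1,2$ define
$$u_j(t,x)=\int e^{-t\xi}\varphi(x\xi)\psi_j(\xi)\,dm(\xi),\qquad v_j(t,x)=-\int e^{-t\xi}\sigma(x\xi)\psi_j(\xi)\,dm(\xi).$$
These are bounded $C^1$ functions on $[0,\infty)^2$. By (F1), their values at $t=0$ are
$$(u_1,v_1)=(R^*g,\,g),\qquad (u_2,v_2)=(h,\,Rh).$$
By (1), they satisfy the Cauchy–Riemann system
$$\partial_tu_j=\Big(\partial_x+\frac{2\lambda}{x}\Big)v_j,\qquad \partial_tv_j=-\partial_xu_j .$$
The product rule now gives
$$\partial_t(u_1u_2-v_1v_2)=\Big(\partial_x+\frac{2\lambda}{x}\Big)(u_1v_2+v_1u_2).$$
Thus $U=v_1v_2-u_1u_2$ and $V=-(u_1v_2+v_1u_2)$ satisfy (2), and $U(0,\cdot)=\Pi(g,h)$.

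*Step 2: the maximal function.* By (F1), $u_j$ is the Poisson integral of its boundary values. Likewise, $v_j$ is the integral of its boundary values against the kernel
$$\begin{aligned}\int e^{-t\xi}\sigma(x\xi)\sigma(y\xi)\,dm(\xi)&=\frac{2(\lambda+1)txy}{\pi}\int_0^\pi\frac{\sin^{2\lambda+1}\theta}{D^{\lambda+2}}\,d\theta\\&=\frac{2\lambda t}{\pi}\int_0^\pi\frac{\cos\theta\,\sin^{2\lambda-1}\theta}{D^{\lambda+1}}\,d\theta .\end{aligned}$$
The first equality is (F2) with $\lambda+1$ in place of $\lambda$. The second is an integration by parts, using $\partial_\theta D=2xy\sin\theta$. This kernel is therefore at most $P_t(x,y)$ in absolute value.

The function $\sqrt D$ is $1$-Lipschitz in $x$ and is at least $t$. Moving $x$ by at most $t$ thus changes it by at most a factor $2$. Hence
$$P_t(z,y)\le4^{\lambda+1}P_t(x,y)\qquad(|z-x|\le t).$$
Since $|U|+|V|\le(|u_1|+|v_1|)(|u_2|+|v_2|)$, we obtain
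$$N\le16^{\lambda+1}\,P_*(|g|+|R^*g|)\;P_*(|h|+|Rh|).$$
Hölder's inequality and (F3) give $\|N\|_1\lesssim\|g\|_p\|h\|_{p'}$. Lemma 3 completes the proof. ∎

## 4. From atoms to bilinear terms

### Proof of Proposition B

Write $I=(\alpha,\beta)$, so that $\ell=\beta-\alpha\le\beta$. In this proof $x$ ranges over $J$ and $y$ over $I$. Put $\kappa(x,y)=-Q_0(x,y)$.

*Step 1: the kernel.* For every $\theta$ we have $|x-ye^{i\theta}|\ge x-y\cos\theta\ge\ell$. So $\kappa$ is bounded, and the integrand defining it is nonnegative. For $0<\theta\le\ell/\beta$ we also have $|x-ye^{i\theta}|\le x-y+y\theta\le4\ell$. Consequently,
$$\kappa(x,y)\gtrsim\ell^{-2\lambda-1}\int_0^{\ell/\beta}\theta^{2\lambda-1}\,d\theta=\frac1{2\lambda\,\ell\beta^{2\lambda}} .$$
Since $(2\lambda+1)m(I)=\beta^{2\lambda+1}-\alpha^{2\lambda+1}\ge\ell\beta^{2\lambda}$, there is $c_\lambda>0$ such that
$$\kappa\ge\delta:=c_\lambda/m(I)\quad\text{on }J\times I. \tag{3}$$

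*Step 2: solving the equation.* For $w\in L^2(I\cup J)$, put $Lw=\Pi(1_J,w1_I)-\Pi(w1_J,1_I)$. This function vanishes outside $I\cup J$, and
$$Lw(y)=\int_J\kappa(x,y)\big(w(y)-w(x)\big)\,dm(x)\qquad(y\in I), \tag{4}$$
$$Lw(x)=\int_I\kappa(x,y)\big(w(x)-w(y)\big)\,dm(y)\qquad(x\in J). \tag{5}$$
Thus $L$ is the Laplacian of the weighted bipartite graph joining $I$ to $J$. Its bilinear form
$$\langle Lw,\eta\rangle=\int_J\!\int_I\kappa(x,y)\big(w(x)-w(y)\big)\big(\eta(x)-\eta(y)\big)\,dm(y)\,dm(x)$$
is bounded and symmetric.

Let $X=\{w\in L^2(I\cup J):\int_Jw\,dm=0\}$. For $w\in X$, apply (3) and expand the square. The cross term vanishes, so
$$\langle Lw,w\rangle\ge\delta\Big(m(I)\int_Jw^2\,dm+m(J)\int_Iw^2\,dm\Big).$$
The form is therefore an equivalent inner product on $X$. The Riesz representation theorem gives $w\in X$ with $\langle Lw,\eta\rangle=\langle a,\eta\rangle$ for all $\eta\in X$. Both sides vanish when $\eta$ is constant. Since $X$ and the constants span $L^2(I\cup J)$, we conclude that $Lw=a$.

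*Step 3: the maximum principle.* The function $d(y)=\int_J\kappa(x,y)\,dm(x)$ is bounded and bounded away from zero. Solving (4) for $w(y)$ shows that $w$ is bounded on $I$. Since $a=0$ on $J$, equation (5) says that each value of $w$ on $J$ is a weighted average of its values on $I$.

Hence $M=\|w\|_\infty$ is finite and equals $\|w1_I\|_\infty$. Replacing $(a,w)$ by $(-a,-w)$ if necessary, assume that $M=\operatorname{ess\,sup}_Iw$. By (4), (3) and $\int_Jw\,dm=0$, for almost every $y\in I$,
$$a(y)+d(y)\big(M-w(y)\big)=\int_J\kappa(x,y)\big(M-w(x)\big)\,dm(x)\ge\delta\,m(J)\,M .$$
Choose such points $y$ with $w(y)\to M$. This gives $\delta\,m(J)M\le\|a\|_\infty\le1/m(I)$, that is, $M\le1/(c_\lambda m(J))$. ∎

Since $m(I)\le m(J)$, each of the two pairs $(g,h)=(1_J,w1_I)$ and $(g,h)=(-w1_J,1_I)$ satisfies
$$\|g\|_p\|h\|_{p'}\le\|w\|_\infty\,m(J)\le C_\lambda\qquad(1<p<\infty). \tag{6}$$

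## 5. Proofs of the theorems

### Proof of Theorem 1

By Proposition A, every representation of $f$ satisfies
$$\|f\|_{H^1}\lesssim\sum_{k,j}|\alpha_j^k|\,\|g_j^k\|_p\|h_j^k\|_{p'}.$$
Conversely, write $f=\sum_j\alpha_ja_j$ with atoms $a_j$ and $\sum_j|\alpha_j|\le2\|f\|_{H^1}$. Proposition B and (6) give
$$f=\sum_{k=1}^2\sum_j\alpha_j\,\Pi(g_j^k,h_j^k),\qquad \sum_{k,j}|\alpha_j|\,\|g_j^k\|_p\|h_j^k\|_{p'}\le4C_\lambda\|f\|_{H^1}.$$
The series converges absolutely in $H^1$ by Proposition A. ∎

### Proof of Theorem 2

We may assume $q<\infty$. As usual, $[b,R]$ is initially defined on the dense class $L_c^\infty$ of bounded functions with compact support in $\mathbb R_+$. For $g,h\in L_c^\infty$ we have $bg,bh\in L^q$ and $Rh,R^*g\in L^{q'}$. Hence
$$\int g\,[b,R]h\,dm=\int b\,\Pi(g,h)\,dm, \tag{7}$$
and both integrals converge absolutely.

*Sufficiency.* Let $b\in{\rm BMO}$. The truncations $b_n=\max(-n,\min(b,n))$ satisfy $\|b_n\|_{\rm BMO}\le2\|b\|_{\rm BMO}$. Thus $|\int b_na\,dm|\le2\|b\|_{\rm BMO}$ for every atom $a$. As $b_n$ is bounded, it can be integrated term by term against an atomic series. Proposition A, with $p$ and $p'$ exchanged, gives
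$$\Big|\int b_n\,\Pi(g,h)\,dm\Big|\lesssim\|b\|_{\rm BMO}\|g\|_{p'}\|h\|_p .$$
Let $n\to\infty$ by dominated convergence. Then (7) gives $\|[b,R]\|_{L^p\to L^p}\lesssim\|b\|_{\rm BMO}$.

*Necessity.* Let $B=\|[b,R]\|_{L^p\to L^p}<\infty$, and let $I=(\alpha,\beta)$ with $\alpha>0$. Put $s=\operatorname{sgn}(b-b_I)$. Then $a=(s-s_I)1_I/(2m(I))$ is an atom, and its factors in Proposition B lie in $L_c^\infty$. By (6) and (7),
$$\frac1{2m(I)}\int_I|b-b_I|\,dm=\int ba\,dm\le2C_\lambda B .$$
It follows that
$$\int_I\!\int_I|b(x)-b(y)|\,dm(x)\,dm(y)\le8C_\lambda B\,m(I)^2 .$$
By monotone convergence, this inequality also holds when $\alpha=0$. So $b$ is integrable on every interval, and $\|b\|_{\rm BMO}\le8C_\lambda B$. ∎

## Appendix. The counterexample for $S_\lambda$

The paper [DLWY] also contains a separate negative result (Theorem 1.4 and Corollary 1.5). It concerns $S_\lambda=x^\lambda\Delta_\lambda x^{-\lambda}$ and its Riesz transform $R_S=x^\lambda Rx^{-\lambda}$. The result says that $[\log x,R_S]$ is bounded on $L^p(dx)$ although $\log x\notin{\rm BMO}_{S_\lambda}=(H^1_{S_\lambda})^*$, and that the analogue of Theorem 1 fails. This too can be proved without a commutator theorem.

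We use two further known facts. The operator $R_S$ is bounded on $L^p(dx)$ for $1<p<\infty$ [BHNV, Theorem 3(a)]. The $H^1_{S_\lambda}$ norm of a function is equivalent to the $H^1(\mathbb R)$ norm of its odd extension [BDT].

Since $|x-y\cos\theta|\le\sqrt D$ and $D\ge(x-y)^2+xy\sin^2\theta$,
$$|Q_t(x,y)|\lesssim\int_0^\infty\frac{\theta^{2\lambda-1}\,d\theta}{((x-y)^2+xy\theta^2)^{\lambda+1/2}}\approx\frac1{(xy)^\lambda|x-y|}.$$
Let $b$ be $\log x$ or one of its truncations, so that $|b(x)-b(y)|\le|\log(x/y)|$. By (F2), for $h\in L_c^\infty$,
$$|[b,R_S]h(x)|\lesssim\int_0^\infty\frac{\log s}{s-1}\,|h(sx)|\,ds .$$
As $\int_0^\infty\frac{\log s}{s-1}s^{-1/p}\,ds<\infty$, Minkowski's inequality shows that these commutators are uniformly bounded on $L^p(dx)$, for each $1<p<\infty$.

The functions $f_\varepsilon=\varepsilon^{-1}1_{(0,\varepsilon)}$ are bounded in $H^1_{S_\lambda}$, since their odd extensions are twice an atom. But $\int f_\varepsilon\log x\,dx=\log\varepsilon-1$ is unbounded, so $\log x\notin{\rm BMO}_{S_\lambda}$. Finally, an analogue of Theorem 1 would bound $\int bf_\varepsilon\,dx$ uniformly in $\varepsilon$ and in the truncation $b$, by the analogue of (7). This contradicts the same computation. ∎

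## References

[BC] M. Bramanti, M. C. Cerutti, *Commutators of singular integrals on homogeneous spaces*, Boll. Un. Mat. Ital. B (7) 10 (1996), 843–883.

[BDT] J. J. Betancor, J. Dziubański, J. L. Torrea, *On Hardy spaces associated with Bessel operators*, J. Anal. Math. 107 (2009), 195–219.

[BHNV] J. J. Betancor, E. Harboure, A. Nowak, B. Viviani, *Mapping properties of fundamental operators in harmonic analysis related to Bessel operators*, Studia Math. 197 (2010), 101–140. Numbering as in arXiv:0802.3497.

[C] R. R. Coifman, *A real variable characterization of $H^p$*, Studia Math. 51 (1974), 269–274.

[CRW] R. R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976), 611–635.

[DGKLWY] X. T. Duong, R. Gong, M.-J. S. Kuffner, J. Li, B. D. Wick, D. Yang, *Two weight commutators on spaces of homogeneous type and applications*, J. Geom. Anal. 31 (2021); arXiv:1809.07942.

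[DLWY] X. T. Duong, J. Li, B. D. Wick, D. Yang, *Factorization for Hardy spaces and characterization for BMO spaces via commutators in the Bessel setting*, Indiana Univ. Math. J. 66 (2017); arXiv:1509.00079.

[GLS] Z. Gong, J. Li, J. Sinko, *Fractional Bloom boundedness of commutators in spaces of homogeneous type*, arXiv:2405.01283.

[H] T. P. Hytönen, *The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator*, J. Math. Pures Appl. 156 (2021); arXiv:1804.11167.

[LLWW] J. Li, C.-W. Liang, C. Wen, L. Wu, *Two-weight commutators for the Bessel Riesz transform with Andersen–Kerman weights*, arXiv:2608.21104.

[LOR] A. K. Lerner, S. Ombrosi, I. P. Rivera-Ríos, *Commutators of singular integrals revisited*, Bull. Lond. Math. Soc. 51 (2019), 107–119.

[LS] E. Lenzmann, A. Schikorra, *Sharp commutator estimates via harmonic extensions*, Nonlinear Anal. 193 (2020), 111375.

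[MS] B. Muckenhoupt, E. M. Stein, *Classical expansions and their relation to conjugate harmonic functions*, Trans. Amer. Math. Soc. 118 (1965), 17–92.

[U] A. Uchiyama, *The factorization of $H^p$ on the space of homogeneous type*, Pacific J. Math. 92 (1981), 453–468.

[We] A. Weinstein, *Discontinuous integrals and generalized potential theory*, Trans. Amer. Math. Soc. 63 (1948), 342–354.

[Wi] J. M. Wilson, *A simple proof of the atomic decomposition for $H^p(\mathbb R^n)$, $0<p\le1$*, Studia Math. 74 (1982), 25–33.
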